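\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\frj}{\mathfrak{j}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}

\title{Polynomial splittings of solvability of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that two knots have coprime Alexander polynomials, at least one of which vanishes at no root of unity. We show that if their connected sum is homotopy ribbon then both knots are $(n)$--solvable for every $n$. If one knot is fibered and the polynomial of the other vanishes at no root of unity, then both knots are slice.
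\end{abstract}

\maketitle

\section{Introduction}

We work in the topological category. A knot $K\subset S^3$ is \emph{slice} if it bounds a locally flat disk $D\subset B^4$. It is \emph{homotopy ribbon} if $D$ can be chosen so that $\pi_1(S^3-K)\to\pi_1(B^4-D)$ is onto. Ribbon knots are homotopy ribbon, and the topological slice--ribbon conjecture predicts that all slice knots are.

Cochran, Orr and Teichner \cite{cot03} filtered the knot concordance group $\calc$ by the subgroups $\calf_h$ of \emph{$(h)$--solvable} knots. Membership in $\calf_h$ means that the zero surgery on the knot bounds a certain 4--manifold, called an $(h)$--solution. Levine's invariants \cite{lev69}, the Casson--Gordon invariants and the von Neumann $\rho$--invariants of all orders are obstructions to the existence of solutions.

It is conjectured that if $K_1\#K_2$ is slice and the Alexander polynomials $\Delta_{K_1}$ and $\Delta_{K_2}$ are coprime, then $K_1$ and $K_2$ are slice; see \cite{cha21,kkk21}. The evidence has come one obstruction at a time. Levine \cite{lev69} showed that his invariants split along coprime polynomials. S.-G.~Kim \cite{kim05} treated Casson--Gordon invariants, and S.-G.~Kim and T.~Kim \cite{kk08} treated metabelian $\rho$--invariants. The latter result was extended to higher orders in \cite{kk14}, under a splitting assumption on the higher-order Blanchfield forms. M.~H.~Kim, S.-G.~Kim and T.~Kim \cite{kkk21} then proved that if $K_1\#K_2$ is $(n.5)$--solvable and $K_1$ is already known to be $(n)$--solvable, then the $\rho$--invariants of order $n$ vanish for $K_1$. Cochran, Harvey and Leidy \cite{chl11} obtained related independence results for \emph{strongly coprime} polynomials, those for which $\Delta_{K_1}(t^a)$ and $\Delta_{K_2}(t^b)$ are coprime for all nonzero $a$ and $b$.

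In this paper we construct the solutions themselves. The main theorem is the following.

\begin{thm}\label{thm:main}
Let $K_1$ and $K_2$ be knots with coprime Alexander polynomials, and suppose that no root of $\Delta_{K_2}$ is a root of unity. If $K_1\#K_2$ is homotopy ribbon, then
\begin{enumerate}
\item $K_1$ and $K_2$ are $(n)$--solvable for all $n$;
\item if $K_1$ is fibered, then $K_1$ is homotopy ribbon and $K_2$ is slice.
\end{enumerate}
\end{thm}

\noindent
Theorem~\ref{thm:solution} is a stronger form of (1), in which a single 4--manifold serves for all $n$.

Part (1) shows that every obstruction to solvability vanishes for both knots. No solvability of the summands is assumed. The roots of the two polynomials may satisfy arbitrary multiplicative relations, and those of $\Delta_{K_1}$ are unrestricted. In particular (1) applies, after renumbering, to every strongly coprime pair. Part (2) has the full conclusion of the conjecture. Ribbon sums in which \emph{all} summands are fibered were analyzed by Miyazaki \cite{miy94}, using the theorem of Casson and Gordon \cite{cg83}; here $K_2$ need not be fibered.

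We do not prove the conjecture itself. Our hypothesis on the sum is stronger than those of \cite{kk08,kkk21}, we exclude pairs in which both polynomials have a cyclotomic factor, and for nonfibered $K_1$ we obtain solutions and not a disk.

As in \cite{kkk21}, we cap off the $K_2$--side of the disk exterior with a 4--manifold on which the coefficient system is abelian. The difficulty is to find duals of high order, and this requires the higher-order Alexander modules of the disk to split. We prove that they do in Section~\ref{sec:splitting}. The main idea is to enlarge the coefficient group so that conjugates of the images of the two knot groups meet only in cyclic subgroups, and then to compare the supports of two expansions of one power series. The solutions are constructed in Section~\ref{sec:solutions}, and Section~\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:preliminaries}

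Let $M_K$ be the zero surgery on a knot $K$. A spin 4--manifold $X$ with $\partial X=M_K$ and $G=\pi_1(X)$ is an \emph{$(n)$--solution} if $H_1(M_K)\to H_1(X)$ is an isomorphism and $H_2(X;\bbz[G/G^{(n)}])$ contains two dual Lagrangians whose images together freely generate $H_2(X)$ \cite[Section 8]{cot03}. Here $G^{(n)}$ is the derived series. Our coefficient groups will be torsion-free, so self-intersections are determined by the intersection form.

We use the following results. PTFA stands for poly-torsion-free-abelian, and the \emph{augmentation} of a matrix over a group ring is obtained by sending every group element to $1$.

\begin{enumerate}
\item[(A)] If $\Gamma$ is PTFA, then $\bbq\Gamma$ is an Ore domain, and a square matrix over $\bbq\Gamma$ with invertible augmentation is invertible over the quotient field \cite[Propositions 2.5 and 2.10]{cot03}.
\item[(B)] If $\Gamma$ is locally indicable, then a square matrix over $\mathbb{F}_p\Gamma$ with invertible augmentation is injective \cite{hs83}; compare \cite{str74}.
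\item[(C)] If $\Gamma$ is left-ordered, then every nonzero element of $\bbq\Gamma$ acts bijectively, by left multiplication, on the space $\bbq((\Gamma))$ of formal series with well-ordered support \cite{dub87}.
\item[(D)] If $\Pi$ is (finitely generated free)-by-$\bbz$, then $\wt K_0(\bbz\Pi)=0$ and the assembly map $H_4(\Pi;\mathbb{L})\to L_4(\bbz\Pi)$ is onto. This follows from the Farrell--Jones conjecture for $\Pi$ \cite{bfw}.
\end{enumerate}

Modules are right modules unless we say otherwise, and $\Lambda:=\bbq[t^{\pm1}]$. Tensor products over $\bbq$ carry the diagonal action. If $T$ is a torsion-free $\Lambda$--module, then so is $U\otimes_\bbq T$ for every $\Lambda$--module $U$. Indeed, a finite-dimensional invariant subspace lies in $U\otimes T_0$ for a smallest subspace $T_0\subset T$, and $T_0$ is finite-dimensional and invariant.

Let $\Gamma=N\rtimes\langle\mu\rangle$ with $\mu$ of infinite order. We regard $\Lambda$ as a subring of $\bbq\Gamma$ by $t=\mu$, and also as the quotient $\bbq[\Gamma/N]$. Put
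\[
\Theta:=\{n\in N\mid n\text{ commutes with a nonzero power of }\mu\},
\qquad \Pi:=\Theta\rtimes\langle\mu\rangle .
\]
For a finite-dimensional $\Lambda$--module $V$ we have
\[
V\otimes_\Lambda\bbq\Gamma=V\otimes_\bbq\bbq N=\bigoplus_n\,(V\otimes\bbq\Theta)\,n,
\]
where $n$ runs over representatives of $\Theta\backslash N$. A submodule is \emph{homogeneous} if it contains the components of each of its elements. It is then induced from the $\bbq\Pi$--module given by its intersection with $V\otimes\bbq\Theta$. Every $x\in V\otimes\bbq\Theta$ is $\Lambda$--torsion; more precisely,
\begin{equation}\label{eq:chi}
x\,\chi_m(\mu^m)=0\quad\text{for all sufficiently divisible }m>0,
\end{equation}
where $\chi_m$ is the characteristic polynomial of $t^m$ on $V$.

A formal series on $\Gamma$, or a vector of such series, is \emph{thin} if it is supported on finitely many cosets $g\langle\mu\rangle$. Left multiplication by a matrix over $\bbq\Gamma$ preserves thinness, and so does right multiplication by an element of $\Pi$.

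\begin{lem}\label{lem:thin}
Let $n_1,\dots,n_s\in N$ lie in distinct cosets $\Theta n_c$, and let $\xi_1,\dots,\xi_s$ be thin. If $\sum_c\xi_cn_c$ has finite support, then so does each $\xi_c$.
\end{lem}

\begin{proof}
If $g\langle\mu\rangle n$ and $g'\langle\mu\rangle n'$ share two points, where $n,n'\in N$, then $n^{-1}\mu^kn=n'^{-1}\mu^kn'$ for some $k\ne0$. Hence $\Theta n=\Theta n'$. So the supports of the $\xi_cn_c$ have pairwise finite intersections.
\end{proof}

\section{Polynomial splitting theorem}\label{sec:splitting}

From now on $K_1$ and $K_2$ are as in Theorem~\ref{thm:main}, $W$ is the exterior of a homotopy ribbon disk for $K_1\#K_2$, and $\pi:=\pi_1(W)$. The boundary $M:=\partial W$ is the union of the knot exteriors $E_1$ and $E_2$ along a torus, which contains a common meridian $\mu$. For a ring $R$ with a homomorphism $\bbz\pi\to R$, put
\[
\calh(R):=H_1(W,\mu;R),\qquad \cala_i(R):=H_1(E_i,\mu;R).
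\]
Let $j_i\colon\cala_i(R)\to\calh(R)$ be induced by inclusion, with image $\calh_i(R)$ and kernel $P_i(R)$. Since $\pi_1(M)\to\pi$ is onto, $\calh=\calh_1+\calh_2$. We say that $R$ \emph{splits} if $\calh_1(R)\cap\calh_2(R)=0$.

The pair $(W,M)$ is 1--connected, so by duality the cohomology of $(W,\mu)$ vanishes above degree two for all local coefficients. Also $(W,\mu)$ is 0--connected and acyclic over $\bbz$. Its chain complex is therefore equivalent to
\[
A\colon(\bbz\pi)^r\longrightarrow(\bbz\pi)^r
\]
in degrees two and one, where $A$ is a matrix whose augmentation is invertible over $\bbz$. Thus $\calh(R)=R^r/AR^r$. Likewise $\cala_i$ is presented by a square matrix $A_i$ over $\bbz\pi_1(E_i)$ with invertible augmentation.

Let $G$ be the quotient of $\pi$ by the normal closure of the image of $\pi_1(E_2)^{(1)}$. Continue the derived series of $G$ transfinitely, taking intersections at limit ordinals, and for $\nu\ge1$ put
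\[
\Gamma_\nu:=G/G^{(\nu)},\qquad B_\nu:=G^{(\nu)}/G^{(\nu+1)}.
\]
In particular $\Gamma_1=\langle\mu\rangle$. Let $V:=\cala_2(\Lambda)$ be the rational Alexander module of $K_2$. As $\pi_1(E_2)$ maps to $\langle\mu\rangle\subset G$, we have $\cala_2(\bbq\Gamma_\nu)=V\otimes_\Lambda\bbq\Gamma_\nu$. The classes of the loops in $\pi_1(E_2)^{(1)}$ generate $\cala_2(\bbz\Gamma_\nu)$, so there are an isomorphism and an injection
\begin{equation}\label{eq:G}
\calh(\bbz\Gamma_\nu)/\calh_2(\bbz\Gamma_\nu)\cong H_1(G,\mu;\bbz\Gamma_\nu)\hookleftarrow H_1(G;\bbz\Gamma_\nu)=B_\nu .
\end{equation}
Call $\nu$ \emph{regular} if $B_\kappa$ is a torsion-free group for all $\kappa<\nu$.

\begin{thm}\label{thm:splitting}
Every ordinal $\nu\ge1$ is regular, and $\bbz\Gamma_\nu$ splits.
\end{thm}

The ring $\bbq\Gamma_1=\Lambda$ splits because the polynomials are coprime. Moreover, the $P_i(\Lambda)$ are self-annihilating by the proof of \cite[Theorem 3.1]{kk08}, so
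\begin{equation}\label{eq:half}
\dim_\bbq\calh_i(\Lambda)=\tfrac12\dim_\bbq\cala_i(\Lambda).
\end{equation}
After two lemmas we treat the remaining finite ordinals, which are the heart of the matter, and then the infinite ones.

Suppose that $\nu+1$ is regular, and let $\frj$ be the kernel of $\bbq\Gamma_{\nu+1}\to\bbq\Gamma_\nu$. Since $B_\nu$ is torsion-free abelian,
\begin{equation}\label{eq:graded}
\bigcap_k\frj^k=0,\qquad
\frj^k/\frj^{k+1}\cong\bbq\Gamma_\nu\otimes_\bbq T_k,\qquad
T_k:=\operatorname{Sym}^k(B_\nu\otimes\bbq).
\end{equation}
Here $\Gamma_\nu$ acts on the left through the first factor and on the right diagonally. We call the rings $\bbq\Gamma_\nu$ (for $\nu$ regular) and $\bbq\Gamma_{\nu+1}/\frj^k$ (for $\nu+1$ regular) \emph{admissible}. Such a ring $R$ is graded by the exponent of $\mu$. Let $R_+$ and $R_-$ be its two Novikov completions, consisting of the series whose degrees are bounded below and above, respectively.

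\begin{lem}\label{lem:injective}
If $R$ is admissible, then $A$ is injective on $(R_\pm)^r$, and hence on $R^r$. If $\nu$ is regular, then $\calh(\bbz\Gamma_\nu)$ is $\bbz$--torsion-free.
\end{lem}

\begin{proof}
We show by induction on regular $\nu$ that, for every vector space $T$ placed in degree zero, $A$ is injective on $((\bbq\Gamma_\nu\otimes T)_\pm)^r$. For $\nu=1$ this holds because $\det A\ne0$ in $\Lambda$. At a successor ordinal use the filtration \eqref{eq:graded}, and at a limit ordinal use that the module embeds in the product of the preceding ones. The same filtration handles $\bbq\Gamma_{\nu+1}/\frj^k$. Finally, $\Gamma_\nu$ is locally indicable, so by (B) the matrix $A$ is injective modulo every prime. This gives the last statement.
\end{proof}

\begin{lem}\label{lem:constant}
Let $\nu$ be regular, $R=\bbq\Gamma_\nu$, and let $j\colon V'\otimes_\Lambda R\to\calh(R)$ be a homomorphism, where $V'$ is a finite-dimensional $\Lambda$--module.
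\begin{enumerate}
\item The kernel of $j$ is homogeneous, and the image of $j$ embeds in $U\otimes_\Lambda R$ for some $\Lambda$--module $U$.
\item If $R/\mathfrak{a}_i$ are admissible quotients with $\bigcap_i\mathfrak{a}_i=0$, then the image of $j$ injects into $\prod_i\calh(R/\mathfrak{a}_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Present $V'$ by a square matrix $A'$ over $\Lambda$, and lift $j$ to matrices $J,J'$ with $JA'=AJ'$. The matrix $A'$ is invertible over $R_\pm$. For a vector $x$ over $R$ put $\xi_\pm(x):=J'A'^{-1}x\in(R_\pm)^r$, so that $A\xi_\pm(x)=Jx$. By Lemma~\ref{lem:injective},
\[
j[x]=0\iff \xi_+(x)\in R^r\iff\xi_+(x)=\xi_-(x).
\]
The same holds over each $R/\mathfrak{a}_i$, and (2) follows by comparing coefficients.

Write $x=\sum_cx_cn_c$, with $x_c$ a vector over $\bbq\Pi$ and the $n_c$ in distinct cosets of $\Theta$. Each $\xi_+(x_c)$ is thin, so the kernel is homogeneous by Lemma~\ref{lem:thin}. The image is thus induced from the $\bbq\Pi$--module $j(V'\otimes\bbq\Theta)$.

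Let $\mathcal{E}\subset R_+$ be the span of the products $f(\mu)z$ with $f\in\bbq(t)$ and $z\in\Theta$. It is also the span of the products $zf(\mu)$, because the denominator of $f$ can be taken to be a polynomial in any power of $t$. The map $\xi_+$ embeds $j(V'\otimes\bbq\Theta)$ in
\[
(R\mathcal{E}/R)^r=\bigoplus_{g\in\Gamma_\nu/\Pi}g\,(\mathcal{E}/\bbq\Pi)^r,
\]
and $\mathcal{E}/\bbq\Pi\cong(\bbq(t)/\Lambda)\otimes_\Lambda\bbq\Pi$. Inducing to $\Gamma_\nu$ proves (1).
\end{proof}

In the next two propositions $\nu\ge2$ is finite and regular, $\Gamma=\Gamma_\nu=N\rtimes\langle\mu\rangle$ and $R=\bbq\Gamma$. We omit the coefficients $R$ from the notation, and put
\[
P^+:=j_2^{-1}(\calh_1)\subset V\otimes_\Lambda R .
\]
Then $\calh_1\cap\calh_2\cong P^+/P_2$.

\begin{prop}\label{prop:homogeneous}
The submodule $P^+$ is homogeneous.
\end{prop}

\begin{proof}
First, we enlarge $\Gamma$. Let $Z:=\calh/\calh_1$. For $g\in\pi$ let $d(g)$ be its class in $H_1(W,\mu)$, with whichever coefficients are in use, so that $d(gh)=d(g)h+d(h)$. Give $\wt\Gamma:=\Gamma\ltimes Z$ the product $(\gamma,z)(\gamma',z')=(\gamma\gamma',z\gamma'+z')$. This group is PTFA, and $g\mapsto(g,d(g))$ defines a homomorphism $\pi\to\wt\Gamma$. The image of $\pi_1(E_1)$ lies in $S_1:=\Gamma$, and the image of $\pi_1(E_2)$ lies in $S_2:=\langle\mu\rangle\ltimes\overline V$, where $\overline V$ is the image of $V$ in $Z$.

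Put $\wt R:=\bbq\wt\Gamma$ and $\wt N:=N\ltimes Z$. The subgroup $\wt\Theta\subset\wt N$ defined as in Section~\ref{sec:preliminaries} is $\Theta\ltimes Z^{\rm per}$, where $Z^{\rm per}$ consists of the elements of $Z$ fixed by a nonzero power of $\mu$. Consider the boundary map
\[
\partial\colon\calh(\wt R)\longrightarrow H_0(\mu;\wt R)=\wt R/(\mu-1)\wt R=\bbq\wt N .
\]
Its image lies in the augmentation ideal $I(\wt N)$. We claim that
\begin{equation}\label{eq:claim}
\partial\bigl(\calh_1(\wt R)\cap\calh_2(\wt R)\bigr)\subset I(\wt\Theta)\,\bbq\wt N .
\end{equation}

Let $u\in\wt R^r$ represent an element $y$ of the intersection. Choose a left order on $\wt\Gamma$. By (A) and (C), the quotient field of $\wt R$ acts on $\bbq((\wt\Gamma))$, and the matrices $A$, $A_1$, $A_2$ act bijectively. Let $\xi$ be the unique vector of series with $A\xi=u$.

Lift $j_i$ to matrices $J_i,J_i'$ over $\wt R$ with $J_iA_i=AJ_i'$. Since $y\in\calh_i(\wt R)$, we have $u=J_ix_i+Av_i$ for some vectors $x_i,v_i$ over $\wt R$. Hence
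\[
\xi=J_i'A_i^{-1}x_i+v_i\qquad(i=1,2).
\]
The entries of $A_i$ lie in $\bbq S_i$, so $A_i^{-1}x_i$ is supported on finitely many cosets $S_ig$. Therefore $\xi$ is supported on finitely many sets of the form $gS_1g'\cap hS_2h'$.

Each such set is empty or a coset of a conjugate of a subgroup $S\subset S_2$ which is also conjugate into $S_1$. Then $S\cap Z=1$, so $S$ is trivial or generated by an element $(\mu^k,v)$ with $k\ne0$. No eigenvalue of $t$ on $V$ is a root of unity, so $\mu^k-1$ is invertible on $\overline V$, and $(\mu^k,v)$ is conjugate to $\mu^k$. It follows that $\xi$ is supported on finitely many sets $g\langle\mu\rangle n$ with $n\in\wt N$.

We can thus write $\xi=\sum_c\xi_cn_c$, with $\xi_c$ thin and the $n_c\in\wt N$ in distinct cosets of $\wt\Theta$. Since $\sum_c(A\xi_c)n_c=u$, Lemma~\ref{lem:thin} shows that $A\xi_c\in\wt R^r$. So $y=\sum_cy_cn_c$, where $y_c:=[A\xi_c]\in\calh(\wt R)$.

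The map $\partial$ is given by a row vector $p$ over $\wt R$, and $pA=(\mu-1)a$ for another row vector $a$. Thus $\partial y_c$ is the class of the finite sum $(\mu-1)a\xi_c$. Its coefficient at $n\in\wt N$ is the sum of the coefficients of $(\mu-1)a\xi_c$ over the coset $\langle\mu\rangle n$. If $n\notin\wt\Theta$, the thin series $a\xi_c$ has finite support on this coset, and the sum telescopes to zero. Hence $\partial y_c\in\bbq\wt\Theta\cap I(\wt N)=I(\wt\Theta)$. This proves \eqref{eq:claim}.

Next, let $D\colon\bbq\wt N\to Z$ be the linear extension of $(n,z)\mapsto z$. For $w\in I(\wt N)$ we have $D(w\cdot(n,z))=D(w)n$. The composite $D\partial$ is the natural map $\calh(\wt R)\to\calh\to Z$, since the two agree on the classes $d(g)$, and these generate $\calh(\wt R)$ over $\bbq\wt N$.

Finally, let $x\in P^+$. Then $x$ is the second coordinate of an element in the kernel of $\cala_1\oplus\cala_2\to\calh$. By right exactness of $-\otimes_{\wt R}R$, this element lifts to the corresponding kernel over $\wt R$. So $x$ lifts to $\tilde x\in\cala_2(\wt R)$ with $j_2(\tilde x)\in\calh_1(\wt R)$. Write
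\[
\tilde x=\sum_n\tilde x_nn,\qquad \tilde x_n\in\cala_2(\bbq[\Pi\ltimes Z]),
\]
where $n$ runs over representatives of $\Theta\backslash N$. The image $x_n$ of $\tilde x_n$ in $V\otimes\bbq\Theta$ gives the $n$--component of $x$.

We have $\partial j_2(\tilde x_n)\in\bbq[\Theta\ltimes Z]$. Comparing components in \eqref{eq:claim} gives $\partial j_2(\tilde x_n)\in I(\wt\Theta)\,\bbq[\Theta\ltimes Z]$. Applying $D$, we see that the image of $x_n$ in $Z$ lies in $Z^{\rm per}\cdot\bbq\Theta=Z^{\rm per}$. It is therefore annihilated by $\mu^m-1$ for all sufficiently divisible $m$. By \eqref{eq:chi} it is also annihilated by $\chi_m(\mu^m)$, and $\chi_m(1)\ne0$. Thus this image is zero, that is, $x_n\in P^+$.
\end{proof}

\begin{prop}\label{prop:finite}
The ring $R$ splits.
\end{prop}

\begin{proof}
Write $\calh^\vee:=\Ext^1_R(\calh,R)=H^2(W,\mu;R)$. This is the left module presented by the rows of $A$. Let $L$ be the image of
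\[
\calh^\vee\longrightarrow\Ext^1_R(\cala_2,R)=H^2(E_2,\mu;R)=H^2(E_2;R).
\]
Poincar\'e duality identifies $H^2(W;R)\to H^2(E_2;R)$ with the boundary map
\[
H_2(W,M;R)\longrightarrow H_1(M,E_1;R)=H_1(E_2,\partial E_2;R)=\cala_2 .
\]
The last equality holds because the longitude lies in $\pi_1(E_2)^{(2)}$. The image of this map is the kernel of $\cala_2\to H_1(W,E_1;R)=\calh/\calh_1$. Hence $L$ is the left module conjugate to $P^+$.

By Proposition~\ref{prop:homogeneous}, $L=R\otimes_{\bbq\Pi}L_0$, where each element of $L_0$ is annihilated by $\chi_m(\mu^{-m})$ for all sufficiently divisible $m$. The same is then true of each chain in the bar complex of $\Theta$ with coefficients in $L_0$. As $\chi_m(1)\neq0$, the operator $\mu-1$ is invertible on $H_*(\Theta;L_0)$. Shapiro's lemma and the Wang sequence give
\[
H_*(\Gamma;L)=H_*(\Pi;L_0)=0 .
\]
Also $\mu$ fixes no nonzero element of $L$, since a fixed element of $V\otimes\bbq N$ lies in $V\otimes\bbq\Theta$. So $H_1(\langle\mu\rangle;L)=0$. Regard $I(N)$ as the kernel of the $R$--homomorphism $R/(\mu-1)R\to\bbq$. Then we obtain
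\begin{equation}\label{eq:tor}
\Tor_1^R(I(N),L)=0 .
\end{equation}

Put $\overline L:=\Lambda\otimes_RL=L/I(N)L$. The surjection $\calh^\vee\to L$ is an element of $\Hom_R(\calh^\vee,L)=\Tor_1^R(\calh,L)$. Its image in
\[
\Tor_1^\Lambda(\calh(\Lambda),\overline L)=\Hom_\Lambda\bigl(\calh_1(\Lambda)^\vee\oplus\calh_2(\Lambda)^\vee,\overline L\bigr)
\]
is a surjection as well. Since $\nu\ge2$, \eqref{eq:G} shows that the boundary map $\calh\to I(N)$ becomes the projection $\calh(\Lambda)\to\calh_1(\Lambda)$ after tensoring with $\Lambda$. By \eqref{eq:tor} and naturality, our surjection vanishes on $\calh_1(\Lambda)^\vee$. Thus, by \eqref{eq:half},
\[
\dim_\bbq\overline L\le\dim_\bbq\calh_2(\Lambda)=\tfrac12\dim_\bbq V .
\]

Let $\rank$ denote dimension over the quotient field $\mathbb{K}$ of $\bbq N$. The module $L$ is finitely generated over $R$ and is generated by $\Lambda$--torsion elements, so it is finitely generated over $\bbq N$. Applying (A) to a maximal square submatrix of relations with invertible augmentation, we get $\rank L\le\dim_\bbq\overline L$.

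Over the principal ideal domain $\mathbb{K}[t^{\pm1}]$, the functor $\Ext^1(-,\mathbb{K}[t^{\pm1}])$ is exact and preserves dimension on finitely generated torsion modules. Hence $\rank\calh_2=\rank L=\rank P^+$, and
\[
\rank(\calh_1\cap\calh_2)=\rank P^+-\rank P_2=2\rank L-\dim_\bbq V\le0 .
\]
By Lemma~\ref{lem:constant}(1), $\calh_2$ embeds in a free $\bbq N$--module. So $\calh_1\cap\calh_2=0$.
\end{proof}

Infinite ordinals are handled by a deformation argument.

\begin{lem}\label{lem:extend}
Suppose that $\nu+1$ is regular, that $\bbq\Gamma_\nu$ splits, and that $B_\nu\otimes\bbq$ is $\Lambda$--torsion-free. Then $\bbq\Gamma_{\nu+1}$ splits, and the $\Lambda$--torsion of $\calh(\bbq\Gamma_{\nu+1})$ injects into $\calh(\bbq\Gamma_\nu)$.
\end{lem}

\begin{proof}
Put $R_k:=\bbq\Gamma_{\nu+1}/\frj^k$. By Lemma~\ref{lem:injective} there are exact sequences
\[
0\to\calh(R_1)\otimes_\bbq T_k\to\calh(R_{k+1})\to\calh(R_k)\to0\qquad(k\ge1),
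\]
whose left terms are $\Lambda$--torsion-free. The last assertion follows from Lemma~\ref{lem:constant}(2). By the same lemma, it remains to show that every $R_k$ splits.

Suppose that $R_k$ splits. Compare the sequence above with the corresponding right exact sequence for $\cala_i$. The snake lemma gives homomorphisms
\[
\theta_i\colon P_i(R_k)\longrightarrow\calh_{3-i}(R_1)\otimes_\bbq T_k\qquad(i=1,2).
\]
If $\theta_i=0$, then $\calh_i(R_{k+1})$ meets $\calh(R_1)\otimes T_k$ exactly in $\calh_i(R_1)\otimes T_k$. So $R_{k+1}$ splits if both maps vanish.

As $\calh_i(R_k)$ is a summand of $\calh(R_k)$, Lemma~\ref{lem:injective} shows that its first $\Tor$ over $R_k$ with $R_1$, or with $\Lambda$, is zero. Hence
\[
P_i(R_k)\otimes_{R_k}R_1=P_i(R_1),\qquad P_i(R_k)\otimes_{R_k}\Lambda=P_i(\Lambda),
\]
and $\theta_i$ factors through $P_i(R_1)$. By Lemma~\ref{lem:constant}(1), $P_2(R_1)$ is generated by $\Lambda$--torsion elements. Thus $\theta_2=0$.

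By the same lemma, the target of $\theta_1$ embeds in
\[
(U\otimes_\Lambda R_1)\otimes_\bbq T_k\cong(U\otimes_\bbq T_k)\otimes_\Lambda R_1,
\]
and $U\otimes T_k$ is $\Lambda$--torsion-free. We show by induction on $\kappa\le\nu$ that
\[
\Hom_{R_1}\bigl(P_1(R_1),U'\otimes_\Lambda\bbq\Gamma_\kappa\bigr)=0
\]
for every torsion-free $\Lambda$--module $U'$. For $\kappa=1$ this holds because $P_1(\Lambda)$ is torsion. By \eqref{eq:graded}, $U'\otimes_\Lambda\bbq\Gamma_{\kappa+1}$ has a separated filtration whose quotients have the form $(U'\otimes_\bbq T)\otimes_\Lambda\bbq\Gamma_\kappa$, which gives the successor step. At a limit ordinal the target embeds in the product of the preceding ones. Thus $\theta_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
Suppose that $\nu$ is regular and $\bbq\Gamma_\nu$ splits. Then $\bbz\Gamma_\nu$ splits by Lemma~\ref{lem:injective}. By \eqref{eq:G}, $B_\nu$ embeds in $\calh_1(\bbz\Gamma_\nu)$, so $\nu+1$ is regular. Proposition~\ref{prop:finite} therefore proves the theorem for finite $\nu$.

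For $\nu\ge\omega$ we add to the induction the statement that the $\Lambda$--torsion of $\calh(\bbq\Gamma_\nu)$ injects into $\prod_{n<\omega}\calh(\bbq\Gamma_n)$. At a limit ordinal, both this statement and the splitting follow from Lemma~\ref{lem:constant}(2). Suppose they hold for some $\nu\ge\omega$. The submodule $B_\nu\otimes\bbq\subset\calh_1(\bbq\Gamma_\nu)$ maps to zero in every $\calh_1(\bbq\Gamma_n)$, since $G^{(\nu)}\subset G^{(n+1)}$. So it is $\Lambda$--torsion-free, and Lemma~\ref{lem:extend} gives both statements for $\nu+1$.
\end{proof}

\section{Construction of solutions}\label{sec:solutions}

Choose $\nu$ so large that $B_\nu=0$. In this section $\Gamma:=\Gamma_\nu=N\rtimes\langle\mu\rangle$ is the quotient of $G$ by its maximal perfect subgroup, and $R:=\bbz\Gamma$ is the default coefficient ring. By Theorem~\ref{thm:splitting} and \eqref{eq:G} there is an exact sequence
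\begin{equation}\label{eq:resolution}
0\to\calh_1\to R/(\mu-1)R\to\bbz\to0 .
\end{equation}
The module $\calh_1$ is a summand of $\calh$. So it has projective dimension at most one, and $\Tor_1^R(\calh_1,\bbz)=0$. It follows that $\Gamma$ has cohomological dimension at most two and that $\Gamma\to\bbz$ induces an isomorphism on integral homology.

\begin{thm}\label{thm:solution}
The manifold $M_{K_1}$ bounds a spin 4--manifold $X$ with $\pi_1(X)=G$ such that $\pi_1(M_{K_1})\to G$ is onto, $H_1(M_{K_1};\bbz)\cong H_1(X;\bbz)$, and the intersection form on $H_2(X;\bbz\Gamma)$ has a hyperbolic basis which maps to a basis of $H_2(X;\bbz)$.
\end{thm}

\begin{proof}
Write $M_i:=M_{K_i}$. Attach $S^1\times D^2\times[0,1]$ to $W$ along a collar of the torus $E_1\cap E_2$ in $M$, so that $\partial D^2$ is the longitude. This amounts to adding the standard cobordism used in \cite{kk08}, and the result $W'$ is a homology cobordism between $M_1$ and $M_2$. The longitude represents zero in $\cala_2$, and $H_2(W;R)=0$ by Lemma~\ref{lem:injective}. Hence
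\[
H_1(W',\mu;R)=\calh,\qquad H_1(M_2;R)=\cala_2,\qquad H_2(W';R)\cong R/(\mu-1)R .
\]
By \cite{lev69}, $K_2$ is algebraically slice. So $M_2$ bounds a spin 4--manifold $Y$ of signature zero whose fundamental group is infinite cyclic, generated by $\mu$ \cite[Remark 1.3]{cot03}. Put $X:=W'\cup_{M_2}Y$. Then $\pi_1(X)=G$, the group $\pi_1(M_1)$ maps onto it, and $H_*(Y;\bbz)\cong H_*(X;\bbz)$. In particular $X$ is spin and has signature zero. Let $F:=H_2(X;R)$, with intersection form $\lambda$.

First, we show that $F$ is finitely generated projective and that $\lambda$ is nonsingular. As $(X,M_1)$ is 1--connected, the chain complex of $(X,\mu)$ is equivalent to a finitely generated projective complex $C_2\to C_1$. Its cokernel is $\calh/\calh_2\cong\calh_1$, of projective dimension at most one. So $F$ is a summand of $C_2$. Consequently every functional on $F$ comes from $H^2(X;R)\cong H_2(X,M_1;R)$.

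Consider the maps
\[
F\to H_2(X,M_1;R)\to H_2(X,W';R)=H_2(Y,M_2;R)\xrightarrow{\ \delta\ }\cala_2 .
\]
The map $\delta$ is onto, and its kernel is the image of $H_2(Y;R)$. Since $F$ is projective, the image of $H_2(W';R)$ in $F$ is zero. Thus $F$ embeds in $H_2(Y,M_2;R)$, with image $\delta^{-1}(P_2)$. The image of $H_2(X,M_1;R)$ is the kernel of the map to $H_1(W',M_1;R)=\calh/\calh_1$. Because $R$ splits, this kernel is also $\delta^{-1}(P_2)$.

Given a functional on $F$, we can therefore find $x\in F$ such that $\lambda(x,-)$ agrees with it on the image of $H_2(Y;R)$. The quotient of $F$ by this image is $P_2$. The modules $\cala_2$ and $\calh$ are $\bbz$--torsion-free, so Lemma~\ref{lem:constant}(1) shows that $P_2$ is homogeneous over $\bbz$ too. In particular it is generated by $\bbz[t^{\pm1}]$--torsion elements and has no nonzero functional. Hence the adjoint of $\lambda$ is onto. Being hermitian, it is then an isomorphism.

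Next, we show that $(F,\lambda)$ is induced from a free-by-cyclic subgroup. The module $P_2$ is finitely generated and homogeneous. So it is generated by elements supported in a finitely generated subgroup $\Theta_0\subset\Theta$, which we may take to be normalized by $\mu$. Some $\mu^m$ with $m>0$ centralizes $\Theta_0$, so $\Theta_0\times\bbz$ embeds in $\Gamma$. Hence $\Theta_0$ has cohomological dimension at most one, and it is free by Stallings' theorem \cite{sta68}. Put
\[
\Pi_0:=\Theta_0\rtimes\langle\mu\rangle,\qquad F_0:=F\cap H_2(Y,M_2;\bbz\Pi_0).
\]
Then $F=F_0\otimes_{\bbz\Pi_0}R$. For $x,y\in F_0$, choose a nonzero $f\in\bbz[t]$ such that $yf(\mu)$ comes from $H_2(Y;\bbz\Pi_0)$. Then $\lambda(x,y)f(\mu)\in\bbz\Pi_0$. Right multiplication by $f(\mu)$ is injective on $R$ and preserves the span of $\Gamma-\Pi_0$, so $\lambda(x,y)\in\bbz\Pi_0$.

The module $F_0$ is a $\bbz\Pi_0$--summand of $F$, so it is projective. Since $R$ is free over $\bbz\Pi_0$, the module $F_0$ is finitely generated and the form on it is nonsingular. This form is even because $X$ is spin, and it has a unique quadratic refinement because $\Pi_0$ is torsion-free.

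Finally, by (D), $F_0$ is stably free and the class of $(F,\lambda)$ in $L_4(\bbz\Gamma)$ lies in the image of the assembly map. As $\Gamma\to\bbz$ is a homology isomorphism,
\[
H_4(\Gamma;\mathbb{L})\cong H_4(S^1;\mathbb{L})\cong L_4(\bbz),
\]
and this group is detected by the signature of $F\otimes_R\bbz$. The map $F\otimes_R\bbz\to H_2(X;\bbz)$ is onto, since $H_2(Y;R)\to H_2(Y;\bbz)$ is. It preserves the forms and its source is nonsingular, so it is an isomorphism. The signature is therefore zero, and $(F,\lambda)$ is stably hyperbolic. Taking the connected sum of $X$ with copies of $S^2\times S^2$ completes the proof.
\end{proof}

For fibered knots we can replace $X$ by a disk exterior. The Novikov ring argument below is of the kind used by Kochloukova \cite{koc06}, and the construction of the disk is that of Casson and Gordon \cite{cg83}.

\begin{thm}\label{thm:fibered}
If $K_1$ is fibered, then its closed monodromy extends over a handlebody, and $K_1$ is homotopy ribbon.
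\end{thm}

\begin{proof}
Let $\Sigma$ be the fiber of $M_{K_1}$, of genus $g$. Then $\pi_1(\Sigma)\to N$ is onto. By \eqref{eq:resolution}, $\calh_1$ is the augmentation ideal of $\bbz N$. So it is generated over $\bbz N$ by the entries of a finite row $e$. Write $e\mu^{\mp1}=eC_\pm$, with $C_\pm$ a matrix over $\bbz N$. The matrix $1-C_\pm\mu^{\pm1}$ annihilates $e$ and is invertible over the Novikov completion $R_\pm$. Hence $\calh_1\otimes_RR_\pm=0$.

Let $x\in R^r$ represent an element of $\calh_1$. By Lemma~\ref{lem:injective} there are unique $\xi_\pm\in(R_\pm)^r$ with $A\xi_\pm=x$. The truncations $(\xi_+)_{<0}$ and $(\xi_-)_{\ge0}$ have finite support, and the map
\[
x\longmapsto x-A\bigl((\xi_+)_{<0}+(\xi_-)_{\ge0}\bigr)
\]
is $\bbz N$--linear and vanishes on $AR^r$. It defines a $\bbz N$--linear section of the projection $R^r\to\calh\to\calh_1$. So $\calh_1$ is projective over $\bbz N$, and $N$ is free \cite{sta68}. Its rank is $\dim_\bbq\calh_1(\Lambda)$, which is $g$ by \eqref{eq:half}.

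Every surjection from $\pi_1(\Sigma)$ to a free group of rank $g$ is induced by an identification of $\Sigma$ with the boundary of a handlebody; see \cite{lr02}. The monodromy preserves the kernel of $\pi_1(\Sigma)\to N$, so it extends over this handlebody. Attach a 2--handle to the mapping torus of the extension along $\mu$, so as to undo the zero surgery. The result is simply connected, has Euler characteristic one and has boundary $S^3$. It is homeomorphic to $B^4$ by Freedman's theorem \cite{fq90}, and the cocore of the 2--handle is a homotopy ribbon disk for $K_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Gamma$ maps onto every $G/G^{(n)}$, the manifold of Theorem~\ref{thm:solution} is an $(n)$--solution for $K_1$ for all $n$. If $K_1$ is fibered, it is homotopy ribbon by Theorem~\ref{thm:fibered}. The statements about $K_2$ follow because $[K_2]=-[K_1]$ in $\calc$.
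\end{proof}

\section{Examples}\label{sec:examples}

Taking $K_2=K$ in Theorem~\ref{thm:main}(1) gives the following.

\begin{cor}\label{cor:obstruct}
Let $K$ be a knot which is not $(n)$--solvable for some $n$, and whose Alexander polynomial has no cyclotomic factor. If $\Delta_J$ is coprime to $\Delta_K$, then $K\#J$ is not homotopy ribbon.
\end{cor}

It does not matter how the failure of solvability is detected. For instance, Cha \cite{cha14} used amenable signatures to find knots in $\calf_n-\calf_{n.5}$ whose Casson--Gordon invariants and Cochran--Orr--Teichner signature obstructions vanish. The splitting theorems of \cite{kim05,kk08,kk14,kkk21} concern those vanishing obstructions, while Corollary~\ref{cor:obstruct} applies to any such knot whose Alexander polynomial has no cyclotomic factor.

Applying Theorem~\ref{thm:main}(1) to one summand and the sum of the others, we obtain a version for several knots.

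\begin{cor}
Let $K_1,\dots,K_l$ have pairwise coprime Alexander polynomials, at most one of which has a cyclotomic factor. If $K_1\#\cdots\#K_l$ is homotopy ribbon, then every $K_i$ is $(n)$--solvable for all $n$.
\end{cor}

For an example of part (2), let $K$ be the $(2,1)$--cable of the figure-eight knot. It is fibered and algebraically slice, with
\[
\Delta_K(t)=(t^2-t-1)(t^2+t-1).
\]
Miyazaki \cite{miy94} showed that its closed monodromy does not extend over a handlebody. By Theorem~\ref{thm:fibered}, $K\#J$ is not homotopy ribbon for any knot $J$ whose Alexander polynomial is coprime to $\Delta_K$ and has no cyclotomic factor. This includes every $J$ for which $\Delta_J$ is a power of $t^2-3t+1$, although in that case the roots of $\Delta_J$ are the squares of the roots of $\Delta_K$.

\end{document}
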